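\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{amplification}[definition]{Amplification}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\sd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Webs and smooth bihamiltonian structures]{Webs and the local geometry of smooth bihamiltonian structures of arbitrary corank}
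\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
Gelfand and Zakharevich gave a criterion which recognizes a flat analytic bihamiltonian structure of corank 1 by its Casimir functions. They conjectured that every homogeneous structure, flat or not, is locally determined by the web of its Casimir functions. This is known in the analytic case, and in the $C^\infty$ case for corank 1 and for flat webs.

We settle the $C^\infty$ case in every corank. The conjecture holds, at every point, for each type which does not contain $(3,3,1)$. It fails for each type which does; the smallest counterexample has dimension 7. We also find the exact range of the same statement when the type may vary from point to point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{local geometry} of a bihamiltonian structure is what remains of a pair of compatible Poisson brackets when coordinates are forgotten. The brackets may be complicated while the Casimir functions of their linear combinations are easy to write down. One would therefore like to recognize a structure from its Casimir functions alone.

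The principal criterion of Gelfand and Zakharevich \cite[Theorem 3.2]{GZ} does this for one model. An analytic structure of corank 1, with a nondegenerate polynomial family of Casimir functions of the least possible degree, has constant coefficients in suitable coordinates. Behind this stands a criterion for arbitrary models. The Casimir functions define a family of foliations, the \emph{web}, on a manifold of about half the dimension, and in the analytic case of corank 1 the web determines the structure \cite{GZ91,GZ93}. Conjecture 16.3 of \cite{GZ} extends this to all homogeneous structures. Zakharevich \cite{Z} extended the conjecture to structures of variable type, and proved it in the presence of a suitable anti-involution. Webs of higher corank were also introduced by Panasyuk \cite{P00}.

The strongest earlier results are due to Turiel \cite{T99,T00}, collected in \cite[Theorem 3.2]{T10}. The web determines the structure in the analytic case in any corank, and in the $C^\infty$ case if the corank is 1 or the web is flat. In corank 1 his proof uses symmetric hyperbolic systems. In higher corank it uses the Cauchy--Kowalewski theorem, and so it does not apply to a general smooth web of corank $r\ge2$.

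Here we decide the smooth case for every type. The principal steps are:
\begin{enumerate}
\item reduction to a Poincar\'e lemma for two differentials at once;
\item analysis of the Levi bracket of the web;
\item passage to complex combinations of the brackets, parametrized by a disc;
\item an $L^2$ estimate on a convex domain over this disc, and a smoothing iteration;
\item counterexamples for all the remaining types.
\end{enumerate}

Several tools are borrowed. Step (1) is known in other forms \cite{GZ93,Z,T10}; see \cite{P17} for the language of Lie algebroids. A disc of complex structures degenerating to real foliations on the boundary appears in the twistor theory of LeBrun and Mason \cite{LM} and of Bohr and Paternain \cite{BP}. The $L^2$ method is H\"ormander's \cite{H}, and the use of a large bounded weight to gain regularity is Kohn's \cite{K}. The counterexamples rest on Lewy's phenomenon \cite{L}, which Turiel \cite{T11} used earlier against a product theorem for smooth structures with Jordan blocks. A related exactness statement on hyper-paracomplex manifolds, which are the webs of type $(3,\dots,3)$, is given in \cite{ITZ}; we do not use it.

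\section{Basic notions}

All manifolds are real and $C^\infty$, and all questions are local. A \emph{bihamiltonian structure} on $M$ is a pair of brackets such that $\{,\}_\lambda=\lambda_1\{,\}_1+\lambda_2\{,\}_2$ is Poisson for every $\lambda=(\lambda_1,\lambda_2)$. It is \emph{flat} if both brackets have constant coefficients in suitable local coordinates.

\begin{definition}
The structure is \emph{complete} of corank $r$ if $\{,\}_\lambda$ has corank $r$ at every point for every $\lambda\in\C^2\smallsetminus0$. We write $\dim M=2n+r$.
\end{definition}

A pair of skew forms is a direct sum of Jordan and Kronecker blocks \cite[Theorem 4.1]{GZ}. Completeness means that each $T^*_mM$ is a sum of $r$ Kronecker blocks. Such a block has a basis $w_0,\dots,w_{2\nu}$, and its nonzero pairings are
\[
(w_{2l},w_{2l+1})_1=(w_{2l+1},w_{2l+2})_2=1,\qquad 0\le l<\nu .
\]

\begin{definition}
The \emph{type} at $m$ is the unordered list of the dimensions $2\nu+1$ of these blocks. A complete structure is \emph{homogeneous} if its type is constant. A type \emph{contains} $(3,3,1)$ if at least two of its entries are 3 and at least one is 1.
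\end{definition}

The vectors $w_{2l}$ of all the blocks span a subspace $\mathcal C$ of dimension $n+r$, isotropic for both brackets. It contains the kernels of all $\{,\}_\lambda$, and is spanned by the kernels for any $n+1$ distinct ratios $\lambda_1:\lambda_2$. Hence near $m$ there are functions $x_1,\dots,x_{n+r}$ whose differentials form a basis of $\mathcal C$, with $x_i$ a Casimir function of $\gamma_i\{,\}_1+\{,\}_2$ for some $\gamma_i\in\R$. They define a submersion $\pi\colon M\to B\subset\R^{n+r}$. We put $b=\pi(m)$ and arrange that $x_i(b)=0$. Every Casimir function is a function on $B$, and functions on $B$ commute for both brackets.

\begin{definition}
For real $\lambda\ne0$ let $\cF_\lambda$ be the foliation of $B$ whose first integrals are the Casimir functions of $\{,\}_\lambda$. The family $(\cF_\lambda)$ is the \emph{web} of $M$. The structure is \emph{determined by its web at} $m$ if the following holds. For any complete $M'$ and any $m'\in M'$, every germ of diffeomorphism $(B,b)\to(B',b')$ which sends each $\cF_\lambda$ to $\cF'_\lambda$ lifts to an isomorphism of germs $(M,m)\to(M',m')$.
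\end{definition}

\section{The principal criteria}

\begin{theorem}\label{thA}
Let $\tau$ be a type.
\begin{enumerate}
\item If $\tau$ does not contain $(3,3,1)$, then every homogeneous $C^\infty$ structure of type $\tau$ is determined by its web at every point.
\item If $\tau$ contains $(3,3,1)$, then there are two homogeneous $C^\infty$ structures of type $\tau$ with the same web, such that no nonempty open subset of one is isomorphic to an open subset of the other.
\end{enumerate}
\end{theorem}

In particular, the conjecture of \cite{GZ} holds in corank 2 and is false in every corank $r\ge3$. Without homogeneity the range is different.

\begin{theorem}\label{thB}
Let $\tau$ be a type.
\begin{enumerate}
\item Suppose that $\tau$ has no entry $1$, or that it is $(1,\dots,1)$ or $(3,1,\dots,1)$. Then every complete $C^\infty$ structure of type $\tau$ at $m$ is determined by its web at $m$.
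\item For every other $\tau$ there are two non-isomorphic germs of complete $C^\infty$ structures with the same web and with type $\tau$ at the marked point.
\end{enumerate}
\end{theorem}

Let $H\subset TB$ be the span of the tangent spaces to all the foliations $\cF_\lambda$. The proof also gives a criterion which does not mention the type.

\begin{amplification}\label{amp}
If $H$ is an involutive subbundle near $b$, then the complete structure $M$ is determined by its web at $m$.
\end{amplification}

Taking a flat model, one recovers the criterion of \cite{GZ} in the smooth case and in any corank. This special case can also be deduced from \cite[Theorem 3.2]{T10}.

\begin{corollary}\label{flat}
Let $M$ be a $C^\infty$ bihamiltonian structure, and let some $\{,\}_\lambda$, $\lambda\neq0$, have corank $r$ at $m$. Suppose that $\sum_{k=0}^{d_l}f_{l,k}\gamma^k$, $1\le l\le r$, are Casimir functions of $\gamma\{,\}_1+\{,\}_2$ for all real $\gamma$. If $\sum_l(2d_l+1)\le\dim M$ and the $df_{l,k}|_m$ span a space of dimension at least $(\dim M+r-1)/2$, then $M$ is flat of type $(2d_1+1,\dots,2d_r+1)$ near $m$.
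\end{corollary}

The positive statements are deduced in Section~\ref{sdisc} from Proposition~\ref{key}, whose proof occupies Sections \ref{sconv}--\ref{sreg}. The negative statements are proved in Section~\ref{sex}.

\section{Bihamiltonian structures and cocycles}

\begin{lemma}\label{normal}
Near $m$ there are coordinates $(x,p_1,\dots,p_n)$ such that for $a=1,2$ and for functions $f,g$ on $B$
\begin{equation}\label{nf}
\{f,g\}_a=0,\qquad \{p_j,f\}_a=X^a_jf,\qquad \{p_j,p_k\}_a=\sum_lc^{a,l}_{jk}\,p_l+\omega^a_{jk}.
\end{equation}
Here $X^a_j$ are vector fields, and $c^{a,l}_{jk}$, $\omega^a_{jk}$ are functions, on $B$. The fields $X^\lambda_j=\lambda_1X^1_j+\lambda_2X^2_j$, $1\le j\le n$, are independent for every $\lambda\in\C^2\smallsetminus0$, and
\begin{equation}\label{inv}
[X^\lambda_j,X^\lambda_k]=\sum_l(\lambda_1c^{1,l}_{jk}+\lambda_2c^{2,l}_{jk})X^\lambda_l .
\end{equation}
For two structures with the same web one can choose the same $X^a_j$ and $c^{a,l}_{jk}$.
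\end{lemma}

\begin{proof}
Choose coordinates $q_1,\dots,q_n,z_1,\dots,z_r$ on $B$ such that the $z_i$ are Casimir functions of $\{,\}_1$. The fields $\{\cdot,q_k\}_1$ commute and form a frame along the fibers of $\pi$. So there are fiber coordinates $p_j$ with $\{p_j,q_k\}_1=\delta_{jk}$. Then $X^1_j=\partial/\partial q_j$, and $\{p_j,x_i\}_2=-\gamma_iX^1_jx_i$ is a function on $B$. This defines $X^2_j$, in terms of the web and the coordinates on $B$ only.

The annihilator of the $X^\lambda_j$ in $T^*B\otimes\C$ is the kernel of $\{,\}_\lambda$. It has dimension $r$, so the $X^\lambda_j$ are independent. The Jacobi identity for $p_j,p_k,f$ reads
\[
\sum_l\bigl(\partial_{p_l}\{p_j,p_k\}_\lambda\bigr)X^\lambda_l=[X^\lambda_j,X^\lambda_k].
\]
Hence $\{p_j,p_k\}_\lambda$ is affine in $p$, and its linear part is given by \eqref{inv}.
\end{proof}

Let $E=B\times\R^n$, with frame $e_j$ and dual frame $e^j$. Regard $X^a$ as the bundle map $E\to TB$, $e_j\mapsto X^a_j$. Then $T\cF_\lambda=X^\lambda E$ and $H=X^1E+X^2E$. A block of dimension $2\nu+1$ corresponds to a direct summand of the pair $X^1,X^2$ with bases $u_1,\dots,u_\nu$ in $E$ and $v_0,\dots,v_\nu$ in $TB$ such that
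\begin{equation}\label{block}
X^1u_j=v_{j-1},\qquad X^2u_j=v_j .
\end{equation}

From now on a \emph{form} is a section of $\Lambda^\bullet E^*$, possibly complex. Define derivations $d_1,d_2$ by
\[
d_af=\sum_j(X^a_jf)e^j,\qquad d_ae^l=-\sum_{j<k}c^{a,l}_{jk}\,e^j\wedge e^k .
\]
For real $\lambda\ne0$ the operator $d_\lambda=\lambda_1d_1+\lambda_2d_2$ is the de Rham differential along $\cF_\lambda$. Hence $d_\lambda^2=0$ for all complex $\lambda$.

Put $\omega_a=\sum_{j<k}\omega^a_{jk}e^j\wedge e^k$ and $\omega_\lambda=\lambda_1\omega_1+\lambda_2\omega_2$. Given \eqref{inv}, the Jacobi identity for $p_i,p_j,p_k$ is equivalent to $d_\lambda\omega_\lambda=0$. A pair $\omega=(\omega_1,\omega_2)$ of real 2-forms with this property for all $\lambda$ is a \emph{cocycle}. It is \emph{exact} if $\omega_a=d_a\theta$, $a=1,2$, for one real 1-form $\theta$.

Conversely, take fields $X^a_j$ as in Lemma~\ref{normal} and a cocycle $\omega$. Then \eqref{nf} defines a complete structure $M_\omega$ on $B\times\R^n$, whose web and type do not depend on $\omega$. The substitution $p_j\mapsto p_j+\theta_j$ replaces $\omega_a$ by $\omega_a+d_a\theta$.

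\begin{lemma}\label{cocycle}
\begin{enumerate}
\item If every cocycle is exact near $b$, then $M$ is determined by its web at $m$.
\item If a neighborhood of a point of $M_\omega$ over $b$ is isomorphic to an open subset of $M_0$, then $\omega$ is exact near $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d_2x_i=-\gamma_id_1x_i$, the forms $d_1x_i$ are killed by both $d_1$ and $d_2$. They span $E^*$. Translations by their constant combinations are therefore automorphisms of $M_0$ over $B$, and these act transitively on each fiber. In (1) both germs are isomorphic over $B$ to germs of $M_0$ at points of the same fiber, so (1) follows.

The section $p+\theta=0$ of $M_\omega$ is coisotropic for both brackets if and only if $\omega_a+d_a\theta=0$, $a=1,2$. By the above, such a section passes through every point of $M_0$. An isomorphism preserves $\mathcal C$, hence the fibers of $\pi$, so it carries this section to one of the same kind in $M_\omega$. This proves (2).
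\end{proof}

\section{The Levi bracket of a web}\label{slevi}

Call the web \emph{of the first kind} at $b$ if $H$ is an involutive subbundle near $b$. By \eqref{block}, the codimension of $H_b$ is the number of entries 1 in the type. So if there are none, then $H=TB$ near $b$ and the web is of the first kind.

Now suppose that the type is constant and has at most one entry 3. Then $H$ is a subbundle, and the commutator induces the \emph{Levi bracket} $\cL\colon\Lambda^2H\to TB/H$. By \eqref{inv}, $\cL(X^ae,X^af)=0$, and $\cL(X^1e,X^2f)$ is symmetric in $e$ and $f$. This symmetric form therefore vanishes if $X^1e\in X^2E$ or if $X^2e\in X^1E$. By \eqref{block} such vectors $e$ span a subbundle $E'$, the sum of the summands with $\nu\ge2$. Thus $H'=X^1E'+X^2E'$ satisfies
\[
[H',H]\subset H .
\]

Let $O$ be the open set where $\cL\ne0$, and let $K$ be its closure. If $b\notin K$, the web is of the first kind at $b$. This is always so when there is no entry 3, since then $H'=H$. If $b\in K$, call the web \emph{of the second kind} at $b$. In this case $H/H'$ has rank 2, and we choose the frame of $E$ so that $e_1,\dots,e_{n-1}$ span $E'$.

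For a web of the second kind, $H$ is involutive off $K$, and we shall see that $H'$ is involutive on $K$. The next lemma provides a function which interpolates between these two situations.

\begin{lemma}\label{kappa}
Let the web be of the second kind at $b$. Near $b$ there are a smooth function $\kappa\ge0$ with zero set $K$, and functions $w_l$ with $\bigcap_l\ker dw_l=H'$ at $b$, with the following property. Call a function \emph{divisible} if it is $\kappa^2$ times a smooth function vanishing to infinite order on $K$. Then for sections $Y,Y'$ of $H'$ the functions $Y\kappa$ and $Yw_l$, and the components of $[Y,Y']$ in $H/H'$, are divisible.
\end{lemma}

\begin{proof}
On $O$ the bundle $H'$ is the kernel of $\cL$, so it is involutive there by the Jacobi identity. Flows of sections of $H'$ preserve $H$, hence they preserve $O$.

Apply successively the flows of a frame of $H'$, for times $t_1,t_2,\dots$, to a transversal with coordinates $w_l$. We get coordinates $(t,w)$ in which $K=\{w\in K_0\}$ for a closed set $K_0$, and $H'=\langle\partial_{t_i}\rangle$ on $O$. So $H'$ has a frame $\partial_{t_i}+\sum_lg_{il}\partial_{w_l}$, where the $g_{il}$ vanish on $O$, and hence to infinite order on $K$. It suffices to find $\kappa=\kappa(w)$ for which the $g_{il}$ and their first derivatives are divisible.

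Let $\Delta(w)$ be a regularized distance to $K_0$ \cite[Ch.~VI, \S2]{S}. It is comparable to the distance and smooth off $K_0$, and $|\partial^\alpha\Delta|\le C_\alpha\Delta^{1-|\alpha|}$. Choose $\sigma_1\le1/2$ and $0<\sigma_{j+1}\le\sigma_j/2$ so that, on a fixed neighborhood of $b$, $|\partial^\alpha g_{il}|\le\Delta^{3j}$ whenever $|\alpha|\le j$ and $\Delta\le\sigma_j$. Put
\[
\kappa=\prod_{j\ge1}\frac{\Delta}{\Delta+\sigma_j}.
\]
Then $\kappa=O(\Delta^j)$ for every $j$. Also $\kappa\ge c\Delta^j$ for $\sigma_{j+1}\le\Delta\le\sigma_j$, with $c>0$ independent of $j$. Differentiating $\log\kappa$ gives $|\partial^\alpha\kappa^s|\le C_\alpha\kappa^s\Delta^{-2|\alpha|}$ for $s=1$ and $s=-2$. Hence all derivatives of $\kappa$, $g_{il}/\kappa^2$ and $(\partial g_{il})/\kappa^2$ tend to 0 at $K$ faster than any power of $\Delta$. So these functions extend smoothly by zero.
\end{proof}

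The quotient of a divisible function by $\kappa$ or $\kappa^2$ is always extended by zero to $K$. For a web of the first kind we put $\kappa=1$ and $K=\varnothing$, so that every function is divisible. In Sections \ref{sdisc}--\ref{sreg} the web is of the first or second kind. Note that an identity between smooth objects holds everywhere once it holds off $K$ and in the interior of $K$.

\section{A disc of differentials}\label{sdisc}

Let $\DD=\{|\zeta|<1\}$ and $y=1-|\zeta|^2$. Put
\[
D=d_1+id_2,\qquad D_\zeta=D+\zeta\bar D,\qquad Z_j=X^1_j+iX^2_j,\qquad V_j=Z_j+\zeta\bar Z_j .
\]
The fields $V_1,\dots,V_n$ are independent for every $\zeta$. For $\zeta=e^{2i\vartheta}$ one has $D_\zeta=2e^{i\vartheta}d_\lambda$ with $\lambda=(\cos\vartheta,\sin\vartheta)$. So the circle $|\zeta|=1$ parametrizes the real foliations. Finally, put
\[
L_j=\kappa_jV_j,\qquad\text{where }\kappa_n=\kappa\text{ and }\kappa_j=1\text{ for }j<n.
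\]

\begin{definition}
A smooth family of forms $\alpha(x,\zeta)$, holomorphic in $\zeta\in\DD$, is \emph{tempered} if there are a neighborhood $U$ of $b$ and a number $N$ such that all $x$-derivatives of $\alpha$ lie in $L^2(U\times\DD,y^N)$.
\end{definition}

It is essential that $N$ does not depend on the order of the derivative. By the Sobolev inequality, the coefficients of a tempered family $\alpha=\sum\alpha_j\zeta^j$ satisfy, on a smaller neighborhood,
\begin{equation}\label{temp}
\|\alpha_j\|_{C^l}\le C_l(1+j)^{N+1}\qquad\text{for all }l.
\end{equation}

\begin{proposition}\label{key}
Let $\sd=\sum_{j=1}^ne^j\wedge L_j+\sd_0$, where $\sd_0$ is an operator of order $0$ and degree $1$ whose coefficients are smooth in $x$ and polynomial in $\zeta$. If $\sd^2=0$, then every tempered $\sd$-closed $2$-form is $\sd$ of a tempered $1$-form.
\end{proposition}

We postpone the proof and derive the positive statements.

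\begin{lemma}\label{Dz}
Every tempered $D_\zeta$-closed $2$-form is $D_\zeta$ of a tempered $1$-form.
\end{lemma}

\begin{proof}
Write forms as pairs $(\alpha,\beta)=\alpha+e^n\wedge\beta$, with $\alpha$ and $\beta$ free of $e^n$. Then $D_\zeta$ becomes a matrix $(A_{ij})$. The operators $A_{11}$ and $A_{22}$ differentiate only along $V_1,\dots,V_{n-1}$, and $A_{21}$ only along $V_n$. The operator $A_{12}$ has order 0. Its coefficients are combinations of the $c^{a,n}_{jk}$ with $j,k<n$, which are divisible by Lemma~\ref{kappa}. Put $P_0=\operatorname{diag}(1,\kappa)$, $P_1=\operatorname{diag}(\kappa,1)$, and
\[
\sd^{(0)}=\begin{pmatrix}A_{11}&\kappa^{-1}A_{12}\\ \kappa A_{21}&\kappa A_{22}\kappa^{-1}\end{pmatrix},\qquad
\sd^{(1)}=\begin{pmatrix}\kappa^{-1}A_{11}\kappa&\kappa^{-1}A_{12}\\ A_{21}\kappa&A_{22}\end{pmatrix}.
\]
Since $V_j\kappa$ is divisible for $j<n$, these operators have smooth coefficients. Off $K$ they are conjugate to $D_\zeta$. In the interior of $K$ both equal $\operatorname{diag}(A_{11},A_{22})$, while $D_\zeta$ is triangular there. Hence both satisfy the hypotheses of Proposition~\ref{key}, and
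\[
\sd^{(0)}P_0=P_0D_\zeta,\qquad D_\zeta P_1=P_1\sd^{(1)} .
\]

Let $\omega=(\alpha,\beta)$ be tempered and closed. By Proposition~\ref{key}, $P_0\omega=\sd^{(0)}(\theta,g)$. The first component gives $\alpha=A_{11}\theta+\kappa^{-1}A_{12}g$. Thus
\[
\omega-D_\zeta(\theta,0)=P_1\omega',\qquad \omega'=(\kappa^{-2}A_{12}g,\ \beta-A_{21}\theta).
\]
We have $P_1\sd^{(1)}\omega'=0$. So the second component of $\sd^{(1)}\omega'$ vanishes everywhere, and the first vanishes off $K$. The first also vanishes in the interior of $K$, because $A_{12}=0$ there. Proposition~\ref{key} now gives $\omega'=\sd^{(1)}\theta'$, and then $\omega=D_\zeta\bigl((\theta,0)+P_1\theta'\bigr)$.
\end{proof}

\begin{proposition}\label{exact}
For a web of the first or second kind at $b$, every cocycle is exact near $b$.
\end{proposition}

\begin{proof}
Let $\Omega=\omega_1+i\omega_2$. The form $\Omega+\zeta\bar\Omega$ is $D_\zeta$-closed, so by Lemma~\ref{Dz} it equals $D_\zeta\sum_{j\ge0}\theta_j\zeta^j$. That is,
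\[
D\theta_0=\Omega,\qquad D\theta_1+\bar D\theta_0=\bar\Omega,\qquad D\theta_j+\bar D\theta_{j-1}=0\quad(j\ge2).
\]
Put $\beta_0=\theta_0-\bar\theta_0$, and $\beta_j=\theta_j$, $\beta_{-j}=-\bar\theta_j$ for $j>0$. Then $D\beta_j+\bar D\beta_{j-1}=0$ for all integers $j$. So $\beta^J=\sum_{|j|\le J}\beta_j\zeta^j$ satisfies
\[
D_\zeta\beta^J=\zeta^{J+1}\bar D\beta_J+\zeta^{-J}D\beta_{-J}.
\]

For $|\zeta|=1$ use the Poincar\'e lemma along the real foliations. Straighten the foliations smoothly in $\zeta$ over small arcs, take the radial homotopy along the leaves, and glue by a partition of unity in $\zeta$. This gives operators $h_\zeta$ with $D_\zeta h_\zeta+h_\zeta D_\zeta=1$ on 1-forms, after restriction to a fixed smaller neighborhood. The $C^l$ norm of $h_\zeta\alpha$ in $(x,\zeta)$ is at most $C_l\|\alpha\|_{C^l}$.

Let $\langle\,\cdot\,\rangle$ denote the mean over the circle. Integrate by parts in $\zeta$ and use \eqref{temp}. For each fixed $s$, the means $\langle\zeta^{j-s}h_\zeta\beta_j\rangle$ decrease in every $C^l$ faster than any power of $|j|$. The same holds with $D\beta_j$ or $\bar D\beta_j$ in place of $\beta_j$. So the functions $g_s=\sum_j\langle\zeta^{j-s}h_\zeta\beta_j\rangle$ are smooth. Take the Fourier coefficient at $\zeta^1$ in $\beta^J=D_\zeta h_\zeta\beta^J+h_\zeta D_\zeta\beta^J$ and let $J\to\infty$. We get
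\[
\theta_1=Dg_1+\bar Dg_0 .
\]
The form $\theta=\theta_0-Dg_0$ now satisfies $D\theta=\Omega$ and
\[
\bar D\theta=\bar D\theta_0+D\bar Dg_0=\bar D\theta_0+D\theta_1=\bar\Omega .
\]
Hence $d_a\Re\theta=\omega_a$ for $a=1,2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thA}(1), \ref{thB}(1) and Amplification \ref{amp}]
If $n\le1$ there are no nonzero 2-forms. In all the other cases the web is of the first or second kind, by Section~\ref{slevi}. Apply Proposition~\ref{exact} and Lemma~\ref{cocycle}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{flat}]
The number $\dim M-r$ is even. So the two inequalities force the $df_{l,k}|_m$ to be independent and $(\dim M+r)/2$ in number. Then every $\{,\}_\lambda$ has corank at least $r$ near $m$, and there are exactly $r$ Kronecker blocks at $m$.

The generic kernels at $m$ span a space of dimension $(\dim M-J+r)/2$, where $J$ is the total dimension of the Jordan blocks. This space contains all the $df_{l,k}|_m$, so $J=0$. By semicontinuity of the corank and compactness of $\C\mathbb P^1$, the structure is complete near $m$.

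The $f_{l,k}$ are coordinates on $B$. In them the web is that of the structure with constant coefficients of type $(2d_1+1,\dots,2d_r+1)$. For this web $H$ is a constant distribution, and Amplification~\ref{amp} applies.
\end{proof}

\section{A convex domain}\label{sconv}

Put $V_0=L_0=y\,\partial_{\bar\zeta}$ and $\kappa_0=1$. The fields $V_l,\bar Z_l$, $1\le l\le n$, span $H\otimes\C$. So for $1\le j,k\le n$
\begin{equation}\label{ab}
[V_j,\bar Z_k]=\sum_{l=1}^n(\alpha^l_{jk}V_l+\beta^l_{jk}\bar Z_l),
\end{equation}
with coefficients smooth on $B\times\overline\DD$. For $j=k=n$ we take the component of the left side in $H\otimes\C$ along some complement; then \eqref{ab} holds off $K$. Since $\bar V_k=\bar\zeta V_k+y\bar Z_k$, we obtain, with the same proviso,
\begin{equation}\label{br}
[V_j,\bar V_k]=\sum_{l=0}^n(a^l_{jk}V_l-b^l_{jk}\bar V_l),\qquad 0\le j,k\le n.
\end{equation}
For $j,k\ge1$ here $a^0_{jk}=b^0_{jk}=0$, and $b^l_{jk}=-\beta^l_{jk}$ for $l\ge1$. The other coefficients are read off from
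\[
[V_0,\bar V_k]=V_k-\zeta\bar V_k,\qquad [V_k,\bar V_0]=\bar\zeta V_k-\bar V_k,\qquad [V_0,\bar V_0]=\bar\zeta V_0-\zeta\bar V_0,
\]
where $k\ge1$. All the coefficients are smooth on $B\times\overline\DD$. By Lemma~\ref{kappa}, $a^n_{jk}$ and $b^n_{jk}$ are divisible for $j,k<n$.

Let $\eta=(\eta_0,\eta')\in\C^{1+n}$; at points over $K$ we allow only vectors with $\eta_n=0$. For a real function $F$ put
\begin{gather*}
\cM_{jk}(F)=V_j\bar V_kF+\sum_lb^l_{jk}\bar V_lF,\qquad
\cM(F)=\Re\sum_{j,k=0}^n\cM_{jk}(F)\bar\eta_j\eta_k,\\
\bar V_\eta F=\sum_{k=0}^n\eta_k\bar V_kF .
\end{gather*}
The form $\cM$ plays the role of the complex Hessian. It obeys the chain rule $\cM(g(F))=g'\cM(F)+g''|\bar V_\eta F|^2$. Let $\cM'$ be the part of $\cM$ with $j,k\ge1$. For real $F=F(x)$ and $G=G(\zeta)$ the brackets above give
\begin{multline}\label{prod}
\cM(GF)=G\cM'(F)+y^2G_{\zeta\bar\zeta}F|\eta_0|^2\\
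+2\Re\sum_{k\ge1}\bar\eta_0\eta_k\bigl(G\,V_kF+yG_{\bar\zeta}\bar V_kF\bigr).
\end{multline}

Each $x_i$ is a first integral of a real foliation of the web. So there is $\mu_i$ with $|\mu_i|=1$ and $(Z_k+\mu_i\bar Z_k)x_i=0$ for all $k\ge1$. Let $\mathcal P_i=y/|\zeta-\mu_i|^2$ be the Poisson kernel at $\mu_i$.

\begin{lemma}\label{poisson}
One has $\cM(\mathcal P_i)=0$ and $|\cM(\mathcal P_ix_i)|\le Cy|\eta'|^2$.
\end{lemma}

\begin{proof}
Drop the index $i$ and write $F=x_i$. The function $\mathcal P$ is harmonic, and $\mathcal P_{\bar\zeta}=\bar\mu/(\bar\mu-\bar\zeta)^2$. Also
\[
V_kF=(\zeta-\mu)\bar Z_kF,\qquad \bar V_kF=(1-\bar\zeta\mu)\bar Z_kF .
\]
Therefore $\mathcal P\,V_kF+y\mathcal P_{\bar\zeta}\bar V_kF=0$, and \eqref{prod} gives $\cM(\mathcal PF)=\mathcal P\cM'(F)$. By \eqref{ab}, for $j,k\ge1$
\[
\cM_{jk}(F)=(1-\bar\zeta\mu)(\zeta-\mu)\Bigl(\sum_l\alpha^l_{jk}\bar Z_lF+\bar Z_k\bar Z_jF\Bigr).
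\]
This is $O(|\zeta-\mu|^2)$, as required.
\end{proof}

\begin{lemma}\label{W}
There is $\Lambda>0$ with the following property. For all small $R>0$ the function $W=y(\Lambda|x|^2-R)$ is negative on $\{\max|x_i|\le6R\}\times\DD$, and there
\[
\cM(W)\ge|\cM(\mathcal P_ix_i)|+\tfrac12Ry^2|\eta|^2\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Since $V_1,\dots,V_n$ are independent on $B\times\overline\DD$, for small $x$
\[
\cM'(|x|^2)=2\sum_i|\bar V_\eta x_i|^2+O(|x|)|\eta'|^2\ge c|\eta'|^2 .
\]
For $G=y$ the last bracket in \eqref{prod} equals $y^2Z_kF$. Hence
\[
\cM(W)\ge c\Lambda y|\eta'|^2+(R-C\Lambda R^2)y^2|\eta_0|^2-C\Lambda Ry^2|\eta_0||\eta'| .
\]
Choose $c\Lambda$ larger by 2 than the constant of Lemma~\ref{poisson}, and then take $R$ small.
\end{proof}

Fix such an $R<1/11$. For $R/2\le\sigma\le R$ put
\begin{gather*}
\rho_i^\pm=\sigma\pm x_i+|\zeta-\mu_i|^2(R-\Lambda|x|^2),\qquad
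\phi=-\log y-\sum_{i,\pm}\log(y\rho_i^\pm),\\
\Sigma=\{(x,\zeta):\ \max|x_i|<6R,\ \zeta\in\DD,\ \text{all }\rho_i^\pm>0\}.
\end{gather*}
The domain $\Sigma$ contains $\{\max|x_i|<\sigma\}\times\DD$. On $\Sigma$ one has $|x_i|<5R$ and $\rho_i^\pm<1$. Thus $\phi$ is a positive exhaustion function of $\Sigma$, and $|L_j\phi|\le Ce^\phi$.

\begin{lemma}\label{phi}
On $\Sigma$ one has $\cM(\phi)\ge c(|\eta|^2+|\bar V_\eta\phi|^2)$, with $c>0$ independent of $\sigma$.
\end{lemma}

\begin{proof}
We have $\mathcal P_i\rho_i^\pm=\mathcal P_i(\sigma\pm x_i)-W$. So $\cM(\mathcal P_i\rho_i^\pm)\le0$ by Lemmas \ref{poisson} and \ref{W}. The functions $\log(y\rho_i^\pm)$ and $\log(\mathcal P_i\rho_i^\pm)$ differ by a harmonic function of $\zeta$, and $\cM(-\log y)=|\eta_0|^2$. By the chain rule,
\[
\cM(\phi)\ge|\eta_0|^2+\sum_{i,\pm}|\bar V_\eta\log(\mathcal P_i\rho_i^\pm)|^2 .
\]
Both $|\bar V_\eta\log y|$ and $|\bar V_\eta\log\mathcal P_i|$ are at most $3|\eta_0|$. So $\cM(\phi)$ controls every $|\bar V_\eta\log\rho_i^\pm|^2$, and hence $|\bar V_\eta\phi|^2$. Since $\rho_i^+-\rho_i^-=2x_i$ and $\rho_i^\pm<1$, it also controls $\sum_i|\bar V_\eta x_i|^2\ge c|\eta'|^2$.
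\end{proof}

\section{The $L^2$ estimate}\label{sL2}

Add one more exterior generator $e^0$, and declare the monomials in $e^0,\dots,e^n$ orthonormal. For $\sd$ as in Proposition~\ref{key} put $\cD=e^0\wedge L_0+\sd$. The coefficients of $\sd$ are holomorphic in $\zeta$, so $\cD^2=0$. Integrals are taken with respect to Lebesgue measure in $(x,\zeta)$.

\begin{proposition}\label{L2}
For every large $N$ there is $C$, independent of $\sigma$ and of $t\ge0$, with the following property. If $f$ is a $\cD$-closed $2$-form on $\Sigma$ for which the right side below is finite, then $f=\cD v$ for a $1$-form $v$ with
\[
\int_\Sigma|v|^2e^{-N\phi-tW}\le C\int_\Sigma\frac{|f|^2}{1+ty^2}\,e^{-N\phi-tW}.
\]
\end{proposition}

\begin{proof}
By \eqref{br}, $[L_j,\bar L_k]=\sum_l(\tilde a^l_{jk}L_l-\tilde b^l_{jk}\bar L_l)$, where
\[
\tilde a^l_{jk}=\frac{\kappa_j\kappa_k}{\kappa_l}a^l_{jk}-\delta_{jl}\frac{\bar L_k\kappa_j}{\kappa_j},\qquad
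\tilde b^l_{jk}=\frac{\kappa_j\kappa_k}{\kappa_l}b^l_{jk}-\delta_{kl}\frac{L_j\kappa_k}{\kappa_k}.
\]
After the evident cancellations of $\kappa$, Lemma~\ref{kappa} shows that these coefficients are smooth on $B\times\overline\DD$. The identity holds everywhere, also for $j=k=n$, because $\kappa$ vanishes on $K$. Moreover,
\begin{equation}\label{tens}
L_j\bar L_kF+\sum_l\tilde b^l_{jk}\bar L_lF=\kappa_j\kappa_k\cM_{jk}(F).
\end{equation}

Let $\Phi=(N+4)\phi+tW$. Norms and adjoints without a subscript refer to $L^2(\Sigma,e^{-\Phi})$. We have $L_k^*=-\bar L_k+\bar L_k\Phi-\operatorname{div}\bar L_k$. So by \eqref{tens}
\begin{equation}\label{comm}
[L_j,L_k^*]=\kappa_j\kappa_k\cM_{jk}(\Phi)-\sum_l(\tilde a^l_{jk}L_l+\tilde b^l_{jk}L_l^*)+O(1),
\end{equation}
where $O(1)$ is a bounded function independent of $\Phi$.

Let $\cD_0=\sum_{j=0}^ne^j\wedge L_j$, and let $\iota_k$ be the contraction dual to $e^k$. For a smooth 2-form $u$ with compact support,
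\[
\|\cD_0u\|^2+\|\cD_0^*u\|^2=\sum_j\|L_ju\|^2+\sum_{j,k}\bigl\langle[L_j,L_k^*]\iota_ku,\iota_ju\bigr\rangle .
\]
Substitute \eqref{comm} and move each $L_l^*$ to the other side of the product. The terms of first order are then bounded by $\sum_j\|L_ju\|^2+C\|u\|^2$. Put $\eta^I=(\kappa_ku_{kI})_{k}$ for $0\le I\le n$, where $u_{kI}$ are the skew components of $u$. We obtain
\[
\|\cD_0u\|^2+\|\cD_0^*u\|^2\ge\int\sum_I\cM(\Phi)(\eta^I)\,e^{-\Phi}-C\|u\|^2 .
\]
Every component of a 2-form has an index less than $n$. Hence $\sum_I|\eta^I|^2\ge|u|^2$, even where $\kappa=0$. Put $u_\phi=\sum_k(\bar L_k\phi)\iota_ku$. Lemmas \ref{W} and \ref{phi} give
\begin{equation}\label{basic}
\|\cD_0u\|^2+\|\cD_0^*u\|^2\ge(cN-C)\|u\|^2+cN\|u_\phi\|^2+\tfrac12Rt\|yu\|^2 .
\end{equation}

Now use three weights, as in \cite[Ch.~IV]{H}. For $q=1,2,3$ let $\mathcal H_q$ be the space of $q$-forms in $L^2(\Sigma,e^{-\Phi+2(3-q)\phi})$. Let $T_1\colon\mathcal H_1\to\mathcal H_2$ and $T_2\colon\mathcal H_2\to\mathcal H_3$ be the maximal operators defined by $\cD$. Then
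\[
\|T_2u\|_3=\|\cD u\|,\qquad \|T_1^*u\|_1=\|\cD^*u-2u_\phi\| .
\]
The operator $\cD-\cD_0$ is bounded. So for large $N$ inequality \eqref{basic} yields
\begin{equation}\label{apriori}
\int(1+ty^2)|u|^2e^{-\Phi}\le C\bigl(\|T_1^*u\|_1^2+\|T_2u\|_3^2\bigr).
\end{equation}
Let $\chi$ be a smooth function equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. The cutoffs $\chi_\nu=\chi(\phi-\nu)$ have compact support and satisfy $|L_j\chi_\nu|^2\le Ce^{2\phi}$. Cutting off and applying Friedrichs' lemma, as in \cite[Lemma 4.1.3]{H}, extends \eqref{apriori} to all $u\in\operatorname{Dom}T_1^*\cap\operatorname{Dom}T_2$.

Let $I_f$ be the integral on the right side of the proposition. Note that $f\in\ker T_2$. For $u\in\operatorname{Dom}T_1^*$ let $u'$ be its orthogonal projection to $\ker T_2$. Then $T_1^*u'=T_1^*u$. By the Cauchy--Schwarz inequality and \eqref{apriori},
\[
|\langle f,u\rangle_2|=|\langle f,u'\rangle_2|\le CI_f^{1/2}\|T_1^*u\|_1 .
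\]
The Hahn--Banach theorem gives the required $v$.
\end{proof}

\section{Regularity}\label{sreg}

The operator $\cD$ is not elliptic in general, so we smooth the $L^2$ solutions and iterate. Increasing $t$ improves Proposition~\ref{L2} only away from the circle $y=0$. We therefore need smoothing operators which almost commute with $\cD$ on this circle.

\begin{lemma}\label{charts}
The closed disc has a finite cover by relatively open sets with the following property. Over each of them there are coordinates $s=s(x,\zeta)$ near $b$ and a frame $\tilde e^1,\dots,\tilde e^n$ of $E^*\otimes\C$, smooth in $(x,\zeta)$ up to the circle, in which
\[
\cD=\sum_{l=1}^n\tilde e^l\wedge\kappa_l\partial_{s_l}+y\,e^0\wedge\partial_{\bar\zeta}+y\cD_1+\cD_2 .
\]
Here $\cD_1$ has order $1$ and differentiates only in $s$, and $\cD_2$ has order $0$. Both have coefficients smooth up to the circle.
\end{lemma}

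\begin{proof}
On compact subsets of $\DD$ one can divide by $y$, and there is nothing to prove. For $\zeta$ in a small arc of the circle, choose $s$ so that $s_{n+1},\dots,s_{n+r}$ are first integrals of the corresponding real foliation. For a web of the second kind take as $s_n$ one of the functions $w_l$ with $V_nw_l\ne0$ at $b$. It exists because $V_n\notin H'\otimes\C$.

Then $V_j=\sum_{l\le n}g_{jl}\partial_{s_l}$, where $(g_{jl})$ is invertible and $g_{jn}$ is divisible for $j<n$. The matrix $\tilde g_{jl}=\kappa_jg_{jl}/\kappa_l$ is smooth and has the same determinant. Put $\tilde e^l=\sum_j\tilde g_{jl}e^j$. On the arc, $\sum_{j\ge1}e^j\wedge L_j=\sum_l\tilde e^l\wedge\kappa_l\partial_{s_l}$. Extend $s$ and $\tilde e^l$ so that they do not depend on $|\zeta|$.
\end{proof}

Fix these charts, and take $R$ so small that they are defined on a neighborhood of $\{\max|x_i|\le6R\}$. For a large integer $k$ put
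\[
\eps=2^{-k},\qquad\delta=1/\log k .
\]
We write $O^*(a)$ for a quantity bounded by $C\delta^{-A}a$. The constants $C$ and $A$ may depend on the number of derivatives taken, but not on $k$. Note that $\delta^{-A}=o(\sqrt k)$.

In a chart let $\Gamma_z$, $|z|\le1$, be the map $(s,\zeta)\mapsto(s+\eps z,\zeta)$. Put $Jf=\int(f\circ\Gamma_z)\varrho(z)\,dz$, acting on components in the frame $e^0,\tilde e^l$. Here $\varrho\ge0$ is smooth, is supported in the unit ball, and has integral 1. Let $Q$ multiply the monomials containing $\tilde e^n$ by $\kappa+\delta$, and fix the other monomials. With a partition of unity $\chi(\zeta)$ subordinate to the cover, put
\[
S_k=\sum_{\text{charts}}\chi\,QJQ^{-1}.
\]

Let $\Sigma_k$ and $\phi_k$ correspond to $\sigma=R/2+C'2^{-k}$. Fix $N$ as in Proposition~\ref{L2}, and put
\[
\|f\|_k^2=\int_{\Sigma_k}\frac{|f|^2}{1+ky^2}\,e^{-N\phi_k-kW}.
\]
The map $\Gamma_z$ moves $x$ by $O(\eps)$ and fixes $\zeta$. So for large $C'$ it maps $\Sigma_{k+1}$ into $\Sigma_k$, and $\phi_k\circ\Gamma_z\le\phi_{k+1}$. Since $W$ is bounded and Lipschitz, and $k\eps\le1$,
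\begin{equation}\label{shift}
\|f\circ\Gamma_z\|_{k+1}\le C\|f\|_k .
\end{equation}
Let $\nabla^jf$ denote the tensor of the $j$-th derivatives of $f$ in $x$.

\begin{lemma}\label{smooth}
There is $C_0$ such that for every $j$, as $k\to\infty$,
\begin{align}
\eps^j\|\nabla^jS_kv\|_{k+1}&\le C_j\|v\|_k,\label{s1}\\
\eps^j\|\nabla^j[\cD,S_k]v\|_{k+1}&\le o(1)\,\bigl\|\sqrt{1+ky^2}\,v\bigr\|_k,\label{s2}\\
\|\nabla^j(1-S_k)f\|_{k+1}&\le C_0\min\bigl(\|\nabla^jf\|_k,\eps\|\nabla^{j+1}f\|_k\bigr)+o(1)\sum_{i\le j}\|\nabla^if\|_k .\label{s3}
\end{align}
\end{lemma}

\begin{proof}
In the original frame, $QJQ^{-1}f=\int G\cdot(f\circ\Gamma_z)\varrho\,dz$, where the matrix $G$ is $1+O^*(\eps)$ with all its derivatives in $x$ and $z$. Also $\Gamma_z$ differs from the identity by $O(\eps)$ with all derivatives. By the chain rule, $\nabla^j(1-S_k)f$ equals
\[
\sum_{\text{charts}}\chi\int\bigl(\nabla^jf-(\nabla^jf)\circ\Gamma_z\bigr)\varrho\,dz
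\]
plus terms of the form $\int O^*(\eps)\,(\nabla^if)\circ\Gamma_z\,dz$ with $i\le j$. Estimate the main term directly, or by the mean value formula along $\Gamma_{\tau z}$, $0\le\tau\le1$. With \eqref{shift} this gives \eqref{s3}.

For an operator $v\mapsto\int\mathcal K(s,z)\,v(s+\eps z)\,dz$, applying $\eps\partial_s$ replaces the kernel $\mathcal K$ by $(\eps\partial_s-\partial_z)\mathcal K$. This proves \eqref{s1}. It also reduces \eqref{s2} to showing that $[\cD,S_k]$ has such a kernel, of size
\begin{equation}\label{size}
O(\sqrt\delta)+O^*(\eps+y)
\end{equation}
together with all its derivatives by $\eps\partial_s$ and $\partial_z$. Indeed, \eqref{size} is $o(1)\sqrt{1+ky^2}$ uniformly in $y$.

The commutators $[\cD,\chi]$ are $O(y)$. It remains to consider $Q[Q^{-1}\cD Q,J]Q^{-1}$. By Lemma~\ref{charts},
\[
Q^{-1}\cD Q=\sum_{l<n}\tilde e^l\wedge\partial_{s_l}+\frac{\kappa}{\kappa+\delta}\,\tilde e^n\wedge\partial_{s_n}+y\,e^0\wedge\partial_{\bar\zeta}+y\cD_1'+\cD_2',
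\]
where $\cD_1'$ and $\cD_2'$ have coefficients $O^*(1)$. The first and third terms commute with $J$. The last contributes $O^*(\eps)$. For a coefficient $a$ the commutator $[a\partial_{s_l},J]$ has the kernel
\[
\partial_{z_l}\Bigl(\frac{a(s+\eps z)-a(s)}{\eps}\,\varrho(z)\Bigr).
\]
So $y\cD_1'$ contributes $O^*(y)$. For the second term, conjugation by $Q$ multiplies the kernel by $\kappa(s)+\delta$. The result is
\[
\partial_{z_n}\Bigl(\frac{\delta\,z\cdot\partial_s\kappa}{\kappa+\delta}\,\varrho(z)\Bigr)\tilde e^n\wedge{}+O^*(\eps).
\]
A nonnegative smooth function satisfies $|\partial_s\kappa|\le C\sqrt\kappa$ on compact sets. So the main term is $O(\sqrt\delta)$, as are its $z$-derivatives. Its derivatives by $\eps\partial_s$ are $O^*(\eps)$. This proves \eqref{size}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\omega$ be a tempered $\sd$-closed 2-form; then $\cD\omega=0$. Take $R$ small and then $N$ large, so that all $\|\nabla^j\omega\|_k$ are finite.

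Start with $f_{k_0}=\omega$ for a large $k_0$. Given a closed form $f_k$ on $\Sigma_k$, Proposition~\ref{L2} with $t=k$ provides $v_k$ with
\[
\cD v_k=f_k,\qquad\bigl\|\sqrt{1+ky^2}\,v_k\bigr\|_k\le C\|f_k\|_k .
\]
On $\Sigma_{k+1}$ define the closed form
\[
f_{k+1}=f_k-\cD S_kv_k=(1-S_k)f_k-[\cD,S_k]v_k .
\]
Put $m_j(k)=2^{-jk}\|\nabla^jf_k\|_k$. By \eqref{s2} and \eqref{s3} these numbers are finite, and
\[
m_j(k+1)\le C_02^{-j}\min\bigl(m_j(k),m_{j+1}(k)\bigr)+o(1)\sum_{i\le j}m_i(k).
\]
Fix $l$ and put $\Pi_k=\sum_{j\le l}2^{lj}m_j(k)$. Use the second entry of the minimum for $j<l$ and the first for $j=l$. This gives
\[
\Pi_{k+1}\le\bigl(2C_02^{-l}+o(1)\bigr)\Pi_k .
\]
Since $l$ is arbitrary and $C_0$ does not depend on it, $\|f_k\|_k$ decreases faster than any exponential.

Let $U=\{\max|x_i|<R/4\}$ and $N'=(2n+2r+1)N$. On $U\times\DD$ we have $e^{-N\phi_k-kW}\ge cy^{N'}$, with $c$ independent of $k$. By \eqref{s1}, the series $u=\sum_kS_kv_k$ converges in $L^2(U\times\DD,y^{N'})$ with all its $x$-derivatives. Also $f_k\to0$ in this space, so $\cD u=\omega$. Writing $u=\theta+ge^0$, we get
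\[
\sd\theta=\omega,\qquad y\,\partial_{\bar\zeta}\theta=\sd g .
\]

It remains to make $\theta$ holomorphic. H\"ormander's estimate in one variable states that for a strictly subharmonic $\varphi$ the equation $\partial_{\bar\zeta}h=\psi$ has a solution with $\int|h|^2e^{-\varphi}\le\int|\psi|^2e^{-\varphi}/\varphi_{\zeta\bar\zeta}$. Take $\varphi=-N'\log y$. The minimal solution of $y\,\partial_{\bar\zeta}h=g$ is then given by a bounded linear operator in $L^2(\DD,y^{N'})$. This operator commutes with $x$-derivatives. Hence $\theta-\sd h$ is holomorphic in $\zeta$, is tempered, and satisfies $\sd(\theta-\sd h)=\omega$.
\end{proof}

\section{Two counterexamples}\label{sex}

In both examples the fields $X^\lambda_j$ commute, and the cocycle is
\[
\omega_1=0,\qquad\omega_2=f\,e^1\wedge e^2 .
\]
Put $Y_j=iX^1_j+X^2_j$. If the cocycle is exact, then $(id_1+d_2)\theta=\omega_2$, so
\begin{equation}\label{lewy}
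Y_1\theta_2-Y_2\theta_1=f .
\end{equation}
The following lemma is a variant of the argument of H\"ormander \cite[Ch.~VI]{H63} for equations of Lewy's type.

\begin{lemma}\label{nosol}
Let $Y_1,Y_2$ be divergence-free complex vector fields on $\R^q$. Suppose that they kill a smooth function $\Psi$ with $\Psi(b)=0$ and $\Im\Psi>0$ in a punctured neighborhood of $b$. Let $\varpi\colon\R^q\to\R^{q'}$ be a linear surjection such that $\Re\Psi=0$ on the fiber through $b$. Then the real $g\in C^\infty(\R^{q'})$ for which \eqref{lewy} with $f=g\circ\varpi$ has a smooth solution near $b$ form a meager set.
\end{lemma}

\begin{proof}
Fix a cutoff $\chi\ge0$ with small support, equal to 1 near $b$. Put $I_t(g)=\int(g\circ\varpi)\chi e^{it\Psi}$ for $t\ge1$. If \eqref{lewy} is solvable near $b$, pass to a smaller cutoff and integrate by parts. This shows that $I_t(g)=O(e^{-ct})$ for some $c>0$.

Suppose that such $g$ form a nonmeager set. By the Banach--Steinhaus theorem, $|I_t(g)|\le Ce^{-\sqrt t}\|g\|_{C^l}$ for all $g$ and $t$, with some $C$ and $l$. Take for $g$ a nonnegative bump of height 1 and width $t^{-2}$ at $\varpi(b)$. Its $C^l$ norm is $O(t^{2l})$. On the support of the integrand $t\Re\Psi=O(1/t)$. So for large $t$ we have $\Re e^{it\Psi}\ge0$ there, and $\Re e^{it\Psi}\ge1/2$ within distance $t^{-2}$ of $b$. Hence $\Re I_t(g)\ge ct^{-2q}$, a contradiction.
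\end{proof}

\begin{example}\label{ex1}
On $\R^7$ with coordinates $u_1,u_2,v_1,v_2,t,p_1,p_2$ consider the brackets
\[
\{p_j,u_j\}_1=-1,\qquad\{p_j,v_j\}_2=1,\qquad\{p_j,t\}_2=2u_j,\qquad\{p_1,p_2\}_2=f,
\]
where $f=f(u,v,t)$ and the other brackets of coordinates vanish. This is $M_\omega$ for $X^1_j=-\partial_{u_j}$ and $X^2_j=\partial_{v_j}+2u_j\partial_t$. The cocycle condition is empty, since $n=2$. The four fields are everywhere independent, so the structure is homogeneous of type $(3,3,1)$.

Fix $b=(u^0,v^0,t^0)$. The fields $Y_j$ kill the functions
\[
z_k=u_k-u_k^0+i(v_k-v_k^0),\qquad
\xi=t-t^0-i|u|^2+i|u^0|^2+2i\sum_ku_k^0z_k .
\]
Here $\Im\xi=-|u-u^0|^2$. So $\Psi_0=-\xi-\frac i2(z_1^2+z_2^2)$ has imaginary part $|z|^2/2$, and $\Psi_0=t^0-t$ when $z=0$. Thus $\Psi=\Psi_0+i\Psi_0^2$ satisfies the conditions of Lemma~\ref{nosol}, with $\varpi$ the identity. Let $b$ run over a countable dense set. By Baire's theorem there is a real smooth $f$ for which \eqref{lewy} is solvable on no nonempty open set.
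\end{example}

\begin{example}\label{ex2}
Let $\nu\ge2$. Let $B$ consist of the pairs $(P,t)$, where $P(s)$ is a real polynomial of degree at most $\nu$ and $t\in\R$. Let the fiber of $E$ be the space of polynomials $e(s)$ of degree less than $\nu$. Write $\partial_e$ for the derivative in $P$ in the direction $e$, and put
\[
X^1e=-\partial_e,\qquad X^2e=\partial_{se}+2\bigl(P(1)e(1)+P(-1)e(-1)\bigr)\partial_t .
\]
For each $\lambda\ne0$ the map $X^\lambda$ is injective, and the fields $X^\lambda e$ with constant $e$ commute. The type at the origin is $(2\nu+1,1)$.

Take $e_1=(1+s)/2$ and $e_2=(1-s)/2$, and let the other basis vectors vanish at $s=\pm1$. The fields corresponding to these other vectors kill $\varpi=(P(1),P(-1),t)$. So every $f=g\circ\varpi$ defines a cocycle.

The fields $Y_1,Y_2$ are tangent to the 4-dimensional subspace $\deg P\le2$, and we restrict \eqref{lewy} to it. They kill $P(i)$ and
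\[
\xi=t-\frac{P(1)^2}{1-i}+\frac{P(-1)^2}{1+i}.
\]
Put $\Psi=-\xi+\frac i2(\xi^2+P(i)^2)$ and $a=P(1)^2+P(-1)^2$. Then $\Im\xi=-a/2$ and $(\Im P(i))^2\le a/2$. Hence
\[
\Im\Psi\ge\frac a4-\frac{a^2}8+\frac12\bigl((\Re\xi)^2+(\Re P(i))^2\bigr),
\]
which is positive in a punctured neighborhood of the origin. On the line $\varpi=0$ we have $P=c(s^2-1)$ and $\Psi=2ic^2$. By Lemma~\ref{nosol} there is $g$ for which \eqref{lewy} has no solution near the origin.
\end{example}

\begin{proof}[Proof of Theorems \ref{thA}(2) and \ref{thB}(2)]
Multiply either example by any sum of Kronecker blocks with constant coefficients. If the cocycle of the product is exact, then restriction to a slice again gives a solution of \eqref{lewy}.

Every type containing $(3,3,1)$ arises in this way from Example~\ref{ex1}. The cocycle is then exact on no nonempty open set. By Lemma~\ref{cocycle}(2), no nonempty open subset of $M_\omega$ is isomorphic to an open subset of $M_0$, although the two webs coincide. This proves Theorem~\ref{thA}(2).

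A type not covered by Theorem~\ref{thB}(1) has an entry 1 and has $n\ge2$. So it contains either $(3,3,1)$, or $(2\nu+1,1)$ with $\nu\ge2$. In the first case use Example~\ref{ex1}, and in the second Example~\ref{ex2}. Lemma~\ref{cocycle}(2) finishes the proof.
\end{proof}

\begin{remark}
In both examples the structure $M_0$ and the web are polynomial, so analyticity of the web alone does not restore the conjecture. Theorems \ref{thA} and \ref{thB} decide the question for every type. For an individual web of one of the bad types we have only the sufficient condition of Amplification~\ref{amp}.
\end{remark}

\end{document}
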